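# Steady-State Queue Length Bounds for Join-the-Shortest-Queue, Uniform in the Number of Servers

Claude

*Autonomous unpublished manuscript*

## Abstract

Join-the-shortest-queue (JSQ) routing is known to pool a fixed number of servers in heavy traffic: at load $\rho$, the mean number of waiting jobs is of order $1/(1-\rho)$, as in Kingman's bound for one server. We show that this remains true uniformly in the number $n$ of servers, for general service times. If arrivals are Poisson and the service time $S$ satisfies $\mathbb E S^2<\infty$ and $\mathbb E|\log S|<\infty$, then the steady-state mean number of waiting jobs is at most $C/(1-\rho)$ for all $n$ and all $\rho\in[1/2,1)$. The constant depends only on the law of $S$. When $1-\rho=O(n^{-1/2})$, a lower bound of the same order holds for every non-preemptive policy that does not know service times in advance. JSQ is therefore optimal up to a constant factor in the Halfin–Whitt regime and in every heavier regime. Its mean waiting time vanishes exactly when $n(1-\rho)\to\infty$.

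## 1 Introduction

A routing policy commits each job to one server on arrival, so some servers may be idle while jobs wait at others. A good policy should lose little from this commitment, and the system should behave as if the servers shared one queue. This is called *resource pooling*. Its natural benchmark is Kingman's bound [13], by which a single server holds $O(1/(1-\rho))$ waiting jobs on average.

For exponential service times, JSQ is the best routing policy [23]. For general service times it need not be [22], and one turns to heavy traffic. Foschini and Salz [7] established resource pooling through a diffusion limit. Eryilmaz and Srikant [5] proved it in steady state, for a slotted model, by combining a Kingman-type drift argument with state-space collapse. Dai, Guang and Xu [4] treated continuous time and general distributions with $2+\delta$ moments. In all of these works $n$ is fixed. Hurtado-Lange and Maguluri [12] allowed $n$ to grow slowly with $1/(1-\rho)$ in the slotted model.

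Large systems behave differently depending on how $1-\rho$ compares with $n$. For exponential service times the regimes have been analyzed one at a time:

- $1-\rho\gg n^{-1/2}$, by Liu and Ying [16];
- the Halfin–Whitt regime $1-\rho\asymp n^{-1/2}$, by Eschenfeldt and Gamarnik [6] and Braverman [3];
- $n^{-1}\ll1-\rho\ll n^{-1/2}$, by Zhao, Banerjee and Mukherjee [24];
- $1-\rho\asymp n^{-1}$, by Gupta and Walton [10].

Much less has been published for other service laws, where the state includes $n$ residual service times and the dynamics are not monotone. For the related Join-Idle-Queue policy at a fixed load, waiting was shown to vanish by Stolyar [20] under a decreasing hazard rate, and by Foss and Stolyar [8] for general laws when $\rho<1/2$. Liu, Gong and Ying [15] covered JSQ with Coxian service, finite buffers and $1-\rho=n^{-\alpha}$, $\alpha<1/2$. They left arbitrary laws as an open problem. Even for a central queue, a bound of order $1/(1-\rho)$ uniform in $n$ is recent. It is due to Li and Goldberg [14] under $2+\delta$ moments, with much smaller constants obtained by Hong [11] for light tails.

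Our aim is to prove such a bound for JSQ. If $\overline W$ is the steady-state mean number of waiting jobs, our main result (Proposition 3) is
$$\overline W\le \frac{C}{1-\rho}\qquad\text{for all } n\ge1 \text{ and } \tfrac12\le\rho<1 .$$
No density, hazard rate condition or non-lattice condition is needed. Deterministic, lognormal and finite-variance Pareto service times are all covered. The finite variance assumption is necessary already for $n=1$. We determine the order of $\overline W$ in all regimes with $1-\rho=O(n^{-1/2})$, but not the best constant.

Two ideas come from the analysis of the central queue. One is to compare with a system that is fed artificial jobs, as in Gamarnik and Goldberg [9] and in [14]. The other is to control the covariance term in a drift identity by changing a single server, as in [11]. The comparison system in those papers never idles. That cannot work here, because JSQ idles servers while jobs wait. We compare with an Erlang loss system instead.

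### 1.1 Outline of the Methodology

We keep the three steps of [5], with different arguments for each.

1. **Lower bound.** A renewal inequality for the number of service starts gives a bound for all policies.
2. **State-space collapse.** We couple JSQ with a loss system whose servers sometimes restart without waiting for an arrival. By Erlang's formula, this system starts jobs faster than they arrive, whatever the service law. We show that when it catches up with JSQ, a fixed fraction of the JSQ queues must be short.
3. **Upper bound.** Between those times the number of waiting jobs has negative drift. At those times it is smaller than its recent maximum by a fixed factor, up to terms of order $1/(1-\rho)$. Together these facts bound the recent maximum.

## 2 Notation, System Models and Other Preliminaries

Throughout, $S>0$ is a generic service time with mean one, and $\epsilon=1-\rho\in(0,1/2]$. The letters $C,c$ denote positive constants that depend only on the law of $S$ and may change from line to line. Numbered constants are fixed. For a counting process $X$ we write $X(s,t]=X(t)-X(s)$.

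A nonnegative random variable $\zeta$ is *tame* if $\mathbb P(\zeta>x)\le Ce^{-cx}$ for all $x$. By Jensen's inequality, a sum of tame variables with deterministic weights of bounded total is tame.

For i.i.d. positive $X_1,X_2,\dots$, let $N_X(x)=\min\{k:X_1+\dots+X_k\ge x\}$, and put $N=N_S$. Lorden's inequality [17] states that
$$\mathbb EN_X(x)\le x/\mathbb EX+\mathbb EX^2/(\mathbb EX)^2. \tag{1}$$

### 2.1 Some Useful Results

**Lemma 1.** *(a) Let $Q_k$ be $\mathcal F_k$-measurable, with $Q_1=0$ and $0\le Q_{k+1}\le(Q_k+\xi_k)^+$. Suppose $\mathbb E[\xi_k|\mathcal F_k]\le-\beta<0$ and $\mathbb E[\xi_k^2|\mathcal F_k]\le v$. If $\{\nu\ge k\}\in\mathcal F_k$ for all $k$, then $\mathbb E\sum_{k\le\nu}Q_k\le v\,\mathbb E\nu/(2\beta)$.*

*(b) Let $X_j$ be adapted indicators with conditional means $p_j$. Each of $\sup_m\sum_{j\le m}(X_j-2p_j)$ and $\sup_m\sum_{j\le m}(p_j/2-X_j)$ exceeds $x$ with probability at most $e^{-x}$.*

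*Proof.* For (a), sum the inequality $\mathbb E[Q_{k+1}^2-Q_k^2|\mathcal F_k]\le v-2\beta Q_k$ over $k\le\nu\wedge m$ and let $m\to\infty$. For (b), the exponentials of both partial sums are supermartingales. ∎

The next lemma is a Kingman bound for point processes with dependent increments. It uses the Palm calculus of [1].

**Lemma 2.** *Let $\Phi$ be a simple stationary ergodic point process with finite intensity $\mu$, and let $\Phi^0$ be its Palm version. Suppose they can be coupled so that $\Phi^0(0,x]\le\Phi(0,x]+Z$ for all $x$, with $Z\ge0$. Then for every $b>0$,*
$$\mathbb E\sup_{x\ge0}\big(|\Phi(0,x]-\mu x|-bx\big)\le\mu(2\mathbb EZ+1)/b .$$

*Proof.* Let $Q(t)=\sup_{x\ge0}(\Phi(t,t+x]-(\mu+b)x)$, which is finite by ergodicity. As $t$ decreases, $Q$ jumps up by one at each point, and otherwise falls at rate $\mu+b$ while positive. Let $Q$ and $Q^0$ be its values at $0$ for $\Phi$ and $\Phi^0$, so that $Q^0\le Q+Z$.

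Put $F(q)=\int_0^q(u\wedge z)\,du$. The increments of the stationary process $F(Q(t))$ are integrable, so they have mean zero. Therefore
$$(\mu+b)\,\mathbb E[Q\wedge z]=\mu\,\mathbb E[F(Q^0+1)-F(Q^0)]\le\mu\big(\mathbb E[Q\wedge z]+\mathbb EZ+\tfrac12\big).$$
Letting $z\to\infty$ gives $\mathbb EQ\le\mu(\mathbb EZ+\frac12)/b$.

For the other side we may assume $b<\mu$. Take $Q(t)=\sup_{x\ge0}((\mu-b)x-\Phi(t,t+x])$. Now $Q^0\ge Q-Z$, and
$$(\mu-b)\,\mathbb E[Q\wedge z]=\mu\,\mathbb E[F(Q^0)-F((Q^0-1)^+)]\ge\mu\big(\mathbb E[Q\wedge z]-\mathbb EZ-\tfrac12\big).$$
This gives the same bound, and we add the two. ∎

### 2.2 Routing Problem and the JSQ Routing Policy

There are $n$ unit-speed servers, all empty at time $0$.

**Assumption 1.** Arrivals are Poisson with rate $\lambda=(1-\epsilon)n$. Service times are i.i.d. copies of $S$, independent of the arrivals, with $\mathbb ES^2<\infty$ and $\mathbb E|\log S|<\infty$.

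A policy is *admissible* if it is non-preemptive and does not observe a job's service time before the job starts. It may use all other information and may keep a central queue. We can therefore draw each service time when the job starts, and we include it in the history from then on.

**Definition 1 (JSQ Routing Policy).** Each arrival joins a server with the fewest jobs, with ties broken uniformly at random. Each server works in first-come first-served order.

Let $A$ and $K$ count arrivals and service starts. The number of waiting jobs is $W=A-K$, with $W(t)=0$ for $t<0$. Under JSQ, $W_i$ is the number waiting at server $i$, and an arrival is *delayed* if it finds no idle server. We study
$$\overline W=\limsup_{H\to\infty}\frac1H\int_0^H\mathbb EW(t)\,dt .$$
The JSQ system is positive recurrent [2], so $\overline W$ is its steady-state mean and $\overline W/\lambda$ is its mean waiting time.

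**Lemma 3.** *There is a constant $\varphi>0$ such that $\mathbb Ee^{\varphi N(x)}\le e^{Cx}$ for $x\ge1/4$. Given the history up to time $s$, the numbers of starts at the $n$ servers in $(s,s+x]$ are dominated by independent copies of $N(x)$. For $x\ge1/4$, both $K(s,s+x]$ and $A(s,s+x]$ are at most $Cnx$ plus a tame variable, also conditionally on that history.*

*Proof.* $N(x)$ is at most the number of draws needed to see $\lceil2x\rceil$ values of at least $1/2$, which is negative binomial. For the domination, let each server draw from its own list of service times after time $s$. The last claim is Chernoff's bound. ∎

### 2.3 A Reference Loss System

An *item* is a pair $(S,U)$, where $U$ is an independent unit exponential variable. Given parameters $d,\theta\in(0,\infty)$, the item is *marked* if $S\ge d$ and $U\le\theta$. Let $p$ be the probability of this event.

**Definition 2 (Reference System).** There are $n$ servers, Poisson arrivals of rate $\lambda$, and no waiting room. An arrival starts a job if some server is idle, and is lost otherwise. Each job carries an independent item. When a marked job ends, its server immediately starts a new job. We call this a *restart*.

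The jobs generated by one accepted arrival form a *run*, whose mean length is $1/(1-p)$. The reference system is thus an Erlang loss system with offered load $\lambda/(1-p)$. We use its stationary version on the whole time axis, and we will always choose $d$ and $\theta$ so that
$$\lambda p/(1-p)=4/\epsilon. \tag{2}$$

Let $L$ and $R$ count lost arrivals and restarts. Then $K^+=A-L+R$ counts starts. Let $a$ be the mean rate of $R-L$, and put
$$b_0=\tfrac12\min(\epsilon n,1/\epsilon).$$
The following lemma is proved in Appendix A.

**Lemma 4.** *Under (2) we have $a\ge b_0$. Moreover, for every $b>0$,*
$$\mathbb E\sup_{s\le t}\Big(\big|(L-R)(s,t]+a(t-s)\big|-b(t-s)\Big)\le\frac{Cb_0}{b\,\epsilon},$$
*where $C$ does not depend on $d$ or $\theta$.*

## 3 Lower Bounds

The following argument uses an averaged form of the convolution relation in Reed [18].

**Proposition 1.** *For every $B<\infty$ there is $c_B>0$, depending only on $B$ and the law of $S$, such that every admissible policy has $\overline W\ge c_B/\epsilon$ whenever $n\epsilon^2\le B$.*

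*Proof.* Condition on the entire arrival process, and let $k(t)=\mathbb E[K(t)|A]$, with $k=A=0$ at negative times. A job's service time is independent of $A$ and of its starting time, and at most $n$ jobs are in service. Hence
$$k(t)\le n+\int k(t-x)\,\mathbb P(S\in dx).$$
Iterate $m$ times and use $k\le A$. With $\sigma_m=S_1+\dots+S_m$, this gives
$$\mathbb E[W(t)|A]\ge\int_0^t\mathbb P(\sigma_m>t-s)\,dA(s)-mn .$$
Thus $\overline W\ge\mathbb E(X-mn)^+$, where $X=\int_0^\infty\mathbb P(\sigma_m>x)\,dA(x)$. We have $\mathbb EX=\lambda m$. With primes denoting independent copies,
$$\lambda m\,\mathbb E[S\wedge S']\le\operatorname{Var}X=\lambda\,\mathbb E[\sigma_m\wedge\sigma_m']\le\lambda m .$$

Take $m=\lceil1/(n\epsilon^2)\rceil$. Then $\epsilon(X-mn)$ has mean in $[-1-B,-1]$ and variance in $[c,1+B]$. Suppose the mean of its positive part tends to zero along some sequence of pairs $(n,\epsilon)$.

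If $\epsilon\to0$ along a subsequence, the jumps of this Poisson integral vanish. A further subsequence then has a nondegenerate normal limit, contradicting Fatou's lemma. Otherwise $n$ and $m$ are bounded, and the bound $X\ge\mathbb P(S>1/2)\,A(0,1/2]$ gives a contradiction. ∎

## 4 State-Space Collapse

### 4.1 Coupling JSQ with the Reference System

After time $0$, the two systems see the same arrivals and draw from one i.i.d. list of items. The reference system uses the items in order. At each of its starts, the JSQ system takes the first item that neither system has used. If both start a job at the same instant, JSQ goes first. Within one system, simultaneous events have probability zero.

A *skip* occurs when the reference system takes an item that JSQ has not used. JSQ then never uses that item. Let $\Lambda$ count skips. Whether an item goes to JSQ is decided before the item is examined, so the JSQ items are i.i.d. and independent of the arrivals.

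The used items form an initial segment of the list, of length $K+\Lambda$. Hence $K^+\le K+\Lambda$, with equality at time $0$ and at every skip. If $\tau$ is one of these times, then
$$W(s)\le W(\tau)+(L-R)(\tau,s]+\Lambda(\tau,s],\qquad s\ge\tau. \tag{3}$$

We use the variables $U$ to break ties. A job in service is *alone* if nobody waits behind it. Such a job has been alone since it started. Give each job a budget, initially equal to its $U$. If a delayed arrival finds $j\ge1$ jobs alone, it joins the one with the smallest budget, and that amount is deducted from the other $j-1$ budgets. Write the amount as $e/j$. If $j=0$, let $e$ be a fresh unit exponential. All other ties are broken with independent randomness.

By memorylessness, the budgets of the jobs that are alone remain i.i.d. unit exponentials, given the JSQ history and the past deductions. The choice of server is therefore uniform, as Definition 1 requires. Moreover, the variables $e$ attached to successive delayed arrivals are i.i.d. unit exponentials, independent of the JSQ trajectory.

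Let $\mathcal G_t$ be the joint history of the two systems, including all items used by time $t$. Unused items may be regarded as coming from separate lists, one for each of the $2n$ servers. Lemma 3 therefore holds conditionally on $\mathcal G_s$, and it also holds for skips.

A *cut* is the completion of a marked JSQ job that leaves its server idle. The reference system can catch up with JSQ only through cuts, in the following sense.

**Lemma 5.** *Let $\tau$ be a skip time with $W(\tau)>0$. Then there is a cut at some time $u\le\tau$ such that no arrival in $[u,\tau]$ is delayed. Consequently, every delayed arrival in $(\tau-d,\tau]$ occurs while the job of that cut is in service and alone. In particular, every arrival in $(\tau-d,\tau]$ leaves at most one job waiting at the server it joins.*

*Proof.* Let $\sigma\le\tau$ be the time of the last delayed arrival, and suppose there is no cut in $(\sigma,\tau]$. In each system, count the jobs that either end in $(0,\sigma]$, or are marked and end in $(\sigma,\tau]$. Call the counts $J$ for JSQ and $J^+$ for the reference system.

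All JSQ servers are busy at time $\sigma$. In $(\sigma,\tau]$, every arrival and every marked completion causes a JSQ start. Hence
$$K(\tau)\ge n+J+A(\sigma,\tau].$$
If the reference system holds $n_0$ jobs at time $0$, then
$$K^+(\tau)\le n-n_0+J^++A(\sigma,\tau].$$

A job counted in $J^+$ is an initial job, an item skipped strictly before $\tau$, or an item used by both systems. An item of the last kind starts no later in JSQ, so it is also counted in $J$. Thus $J^+\le n_0+\Lambda(\tau-)+J$, and
$$K^+(\tau)\le K(\tau)+\Lambda(\tau-)<K(\tau)+\Lambda(\tau)=K^+(\tau).$$
This contradiction proves the first claim. The others follow because the job of a cut lasts at least $d$ and is alone throughout its service. ∎

### 4.2 State-Space Collapse at Skip Times

Put $M(u)=\sup_{u-1\le s\le u}W(s)$. We say that a JSQ job is *hit* when an arrival joins its server during its service. The next lemma, proved in Appendix B, controls the jobs that wait behind long service times.

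**Lemma 6.** *Let $d\ge1/2$ and $g\ge0$. Let $Y_g$ be the number of jobs with $S>d$ that are in service at time $g$ and have been hit by then. There are weights $\eta_k\ge0$, not depending on $g$, and a tame $\zeta$ such that*
$$Y_g\le\sum_{k\ge0}\eta_kM(g-k)+\zeta,\qquad\sum_k\eta_k\le C_2\,\mathbb E[S^2;S>d].$$

For a server $i$ with $W_i(\tau)\ge1$, let $s_i\le\tau$ be the time of its last arrival, and let $D_i$ be its number of completions in $(s_i,\tau]$. Given $h>0$, we divide time into *cells* $(g,g+h]$, where $g=0,h,2h,\dots$

**Proposition 2.** *There is a constant $c_0\in(0,1/2)$ with the following property. Fix $\mu\in(0,1)$. For all $n$ and $\epsilon$, one can choose:*

- *parameters $d,\theta$ satisfying (2);*
- *a length $h\ge1/4$ with $nh\ge1$ and $1/8\le b_0h\le C/\epsilon$;*
- *weights $\eta_k\ge0$ with $\sum_k\eta_k\le c_0/2$, all zero unless $h=1/4$;*
- *a $\mathcal G_{g+h}$-measurable label, good or bad, for each cell;*

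*such that the following hold. Here $C$ may depend on $\mu$.*

*(i) The first cell is good. Every other cell satisfies $\mathbb P(\text{bad}\,|\,\mathcal G_{g-h})\le\mu(nh)^{-4}$.*

*(ii) There are tame variables $\zeta_g$ such that, at every skip time $\tau$ in a good cell $(g,g+h]$,*
$$W(\tau)\le\frac C\epsilon+\zeta_g+\sum_{k\ge0}\eta_kM(g-k)+\sum_{i\in\mathcal O}\Big(\frac{W(s_i)}n-(D_i-1)^+\Big) \tag{4}$$
*for some set $\mathcal O$ of at most $(1-c_0)n$ servers, each with a waiting job.*

*Proof.* If $W(\tau)=0$ we take $\mathcal O=\emptyset$, so assume $W(\tau)>0$. Let $g\ge h$, and let $N_i$ be the number of JSQ starts at server $i$ in $(g-h,g+h]$. By Lemma 3 we can fix $C_3$ so that, with $q=C_3h$,
$$\mathbb E\big[e^{\varphi(N(2h)+1)/2};\,N(2h)>q\big]\le e^{-20h}\qquad\text{for all }h\ge1/4. \tag{5}$$

Let $\mathcal A_g$ be the event that $A(g-h,g]\ge nh/4$ and that every set of at most $c_0n$ servers has $\sum N_i\le nh/8$. Chernoff's bound and a union bound give
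$$\mathbb P(\mathcal A_g^c|\mathcal G_{g-h})\le e^{-nh/16}+(e/c_0)^{c_0n}e^{2Cc_0nh-\varphi nh/8}\le2e^{-cnh}, \tag{6}$$
provided $c_0$ is small. We fix such a $c_0<1/(8(C_3+8))$.

Suppose that $\mathcal A_g$ holds, together with the following property:

$(*)$ Every arrival in $(g-h,\tau]$ leaves at most $q+2$ jobs waiting at the server it joins.

Let $\mathcal I$ be the set of servers that receive an arrival in $(g-h,g]$. Each has at most $q+2$ waiting jobs at times $g$ and $\tau$. So each receives at most $N_i+q+2$ of those arrivals. If $|\mathcal I|\le c_0n$, we would have $nh/4\le nh/8+c_0n(C_3+8)h$, which is false. Hence $|\mathcal I|>c_0n$.

Let $\mathcal O=\{i\notin\mathcal I:W_i(\tau)\ge1\}$. For $i\in\mathcal O$, the job that arrived at time $s_i$ joined a shortest queue and is still waiting. Thus $W_i(\tau)\le W(s_i)/n+1-D_i$. It follows that $W(\tau)$ is at most the last sum in (4) plus
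$$\Delta=\sum_{i\in\mathcal I}W_i(\tau)+\#\{i\in\mathcal O:D_i=0\}.$$
It remains to choose the parameters, verify $(*)$ and bound $\Delta$. We distinguish two cases, using a large constant $C_0\ge4$ that depends on $\mu$.

*Case 1: $n\epsilon\ge C_0$.* Take $h=1/4$, so that $1/8\le b_0h\le1/\epsilon$. Let $d$ be the smallest number in $[1/2,\infty)$ with $C_2\mathbb E[S^2;S>d]\le c_0/2$, and take $\eta_k$ from Lemma 6.

Either $d=1/2$ or $C_2\mathbb E[S^2;S\ge d]\ge c_0/2$. In both cases $\mathbb P(S\ge d)$ is a positive constant. The value of $p$ required by (2) is at most $8/(n\epsilon)$, hence at most $\mathbb P(S\ge d)/2$ when $C_0$ is large. So (2) holds for some $\theta$ with $n\theta\le C/\epsilon$.

No cut occurs in the first cell, so by Lemma 5 there is nothing to prove there. Call any other cell good if $\mathcal A_g$ holds. By (6), (i) holds when $C_0$ is large.

Since $d\ge2h$, Lemma 5 gives $(*)$. It also shows that a server in $\mathcal I$ has at most one waiting job at time $\tau$, and that this job arrived in $(\tau-d,\tau]$. If $i\in\mathcal O$ has $D_i=0$ and $s_i\le\tau-d$, then its job in service is counted in $Y_g$. Therefore
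$$\Delta\le Y_g+\#\{\text{delayed arrivals in }(\tau-d,\tau]\}.$$

Each of these delayed arrivals deducts at least $e/n$ from the budget of the job of the cut, which was initially at most $\theta$. Their variables $e$ thus sum to at most $n\theta$. They consist of the last few delayed arrivals up to time $g$ and the first few after it. Since the variables $e$ are independent of the JSQ trajectory, the size of each group is bounded by a Poisson$(n\theta)$ variable that does not depend on $\tau$. Such a variable is at most $2n\theta$ plus a tame one. Lemma 6 now gives (4).

*Case 2: $n\epsilon<C_0$.* Take $h=C_1/(n\epsilon)$, $d=e^{-h}$ and $\eta_k=0$, where $C_1$ is large in terms of $C_0$ and $\mu$. Then $h\ge C_1/C_0$ is large, and $C_1/(2C_0)\le b_0h\le C_1/2$. For large $C_1$, the value of $p$ required by (2) satisfies
$$1-p\ge\frac{n\epsilon}{n\epsilon+8}\ge\frac{C_1}{(C_0+8)h}>\frac{\mathbb E|\log S|}h\ge\mathbb P(S<d).$$
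Hence a suitable $\theta$ exists. In the first cell, $W(\tau)\le A(0,h]$, and (4) follows from Lemma 3.

For the other cells, put $F=\sum_i(N_i+1)\mathbf 1\{N_i>q\}$. Let $\mathcal B_g$ be the event that either $F=0$, or $F<A(u-d,u]$ for all $u\in(g,g+h]$. Call the cell good if both $\mathcal A_g$ and $\mathcal B_g$ hold.

On $\mathcal B_g$, some server has $N_i\le q$ and $W_i(\tau)\le1$. If $F=0$, the server of the cut in Lemma 5 has these properties. Otherwise, note that by Lemma 5 any server that receives an arrival in $(\tau-d,\tau]$ has $W_i(\tau)\le1$, and so receives at most $N_i+1$ such arrivals. Since $F<A(\tau-d,\tau]$, one of these servers has $N_i\le q$.

This server has at most $q+1$ waiting jobs throughout $[g-h,\tau]$. The JSQ rule then gives $(*)$. Hence $\Delta\le n(q+2)\le C/\epsilon$, which proves (4).

Finally we bound the probability of $\mathcal B_g^c$, conditionally on $\mathcal G_{g-h}$. If $n\le e^{2h}$, then (5) gives $\mathbb P(F>0)\le ne^{-20h}\le(nh)^{-6}$.

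If $n>e^{2h}$, then $nd>\sqrt n$. For large $h$, (5) gives
$$\mathbb P(F\ge nd/8)\le\exp\big(ne^{-20h}-\varphi nd/16\big)\le e^{-c\sqrt n}.$$
Cover $(g-h,g+h]$ by at most $5h\sqrt n$ consecutive intervals of length $d/2$. Each contains more than $nd/8$ arrivals, except with probability $e^{-c\sqrt n}$. Every interval $(u-d,u]$ contains one of them. Since $h<\log n$, the total failure probability is again at most $(nh)^{-6}$ when $h$ is large. Together with (6), this proves (i). ∎

## 5 Upper Bounds and Order Optimality of JSQ Routing

We now prove the main result.

**Proposition 3.** *Under Assumption 1, there is a constant $C$, depending only on the law of $S$, such that JSQ satisfies*
$$\overline W\le\frac C{1-\rho}\qquad\text{for all }n\ge1\text{ and }\rho\in[1/2,1).$$

*Proof.* Put $\gamma=c_0/12$. Fix $z\ge1$ with $\mathbb E(S-z)^+\le\gamma/2$, and let $b=b_0/z$. We apply Proposition 2 with a constant $\mu$ chosen in Step 2. Note that $\beta:=\gamma bh$ lies in $[\gamma/(8z),C/\epsilon]$. We will bound the larger process
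$$W^*(t)=\sup_{0\le s\le t}\big(W(s)-b(t-s)\big),$$
which we set to zero for $t<0$. The *average* of a process $X$ means $\limsup_H H^{-1}\int_0^H\mathbb EX(t)\,dt$.

Fix $s\le t$. Let $\tau$ be the last skip time in $[0,s]$ that lies in a good cell, and let $(g,g+h]$ be that cell. If there is none, take $\tau=0$, so that $W(\tau)=0$. We bound the terms of (3) and (4) by variables that depend only on $t$, plus multiples of $t-\tau$.

*Step 1: the reference system.* By Lemma 4 with slope $\gamma b$, and since $a\ge b$,
$$(L-R)(\tau,s]\le-b(s-\tau)+2Z_1(t)+2\gamma b(t-\tau),\qquad\mathbb EZ_1(t)\le C/\epsilon. \tag{7}$$

*Step 2: bad cells.* Let $X_j$ be the number of skips in the $j$th cell if that cell is bad, and zero otherwise. Condition on the joint history at the start of the preceding cell. By the Cauchy–Schwarz inequality, Lemma 3 and Proposition 2(i), the first two conditional moments of $X_j$ are at most $C\sqrt\mu$, with $C$ independent of $\mu$. Choose $\mu$ so that this is at most $\gamma/(16z)$, and hence at most $\beta/2$.

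Run the recursion $Q\mapsto(Q+X_j-\beta)^+$ from zero, separately over the even and the odd cells. By Lemma 1(a), each recursion has average at most $1+\beta$. Let $Z_2(t)$ be $2\beta$ plus the sum of their values after the cell containing $t$. All skips in $(\tau,s]$ lie in bad cells, so
$$\Lambda(\tau,s]\le Z_2(t)+\gamma b(t-\tau). \tag{8}$$
The average of $Z_2$ is at most $C/\epsilon$.

*Step 3: tame terms and long jobs.* Let $Z_3(t)$ be the sum of $(\zeta_{g'}-\gamma b(t-g'-h)^+)^+$ over all cells $(g',g'+h]$ with $g'<t$. Since $\beta$ is bounded below, $\mathbb EZ_3(t)\le C$. The weights $\eta_k$ vanish unless $h=1/4$, so the definition of $W^*$ gives
$$\zeta_g+\sum_k\eta_kM(g-k)\le Z_3(t)+\sum_k\eta_kW^*(t-k)+b+\Big(\gamma+\frac{c_0}2\Big)b(t-\tau). \tag{9}$$

*Step 4: the servers in $\mathcal O$.* Let $\Psi_i$ be the content of an initially empty buffer that receives $(S-z)^+$ at each start on server $i$ and drains at rate $\gamma$. Its level $Q_k$ just before the $k$th start satisfies
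$$Q_{k+1}\le\big(Q_k+(S_k-z)^+-\gamma S_k\big)^+.$$
Let $\nu_i$ be the number of starts on server $i$ by time $H$. The evolution of $\Psi_i^2$ and Lemma 1(a) give
$$2\gamma\,\mathbb E\int_0^H\Psi_i(t)\,dt\le\mathbb E\sum_{k\le\nu_i}(2Q_kS_k+S_k^2)\le C\,\mathbb E\nu_i .$$
Since $\sum_i\mathbb E\nu_i\le nH$, the process $Z_4=(2b/n)\sum_i\Psi_i$ has average at most $Cb\le C/\epsilon$.

For $i\in\mathcal O$, let $s'$ be the starting time of the job that is in service at time $s_i$. The server is busy throughout $[s',\tau]$ and starts $D_i+1$ jobs there. Hence $\tau-s'\le z(D_i+1)+\Psi_i(t)+\gamma(t-s')$. Since $\gamma\le1/2$,
$$\tau-s_i\le2z(D_i+1)+2\Psi_i(t)+2\gamma(t-\tau).$$
We also have $W(s_i)\le W^*(t)+b(t-\tau)+b(\tau-s_i)$. Because $2zb/n\le1$,
$$(2zb/n)(D_i+1)-(D_i-1)^+\le4zb/n .$$
The last sum in (4) is therefore at most
$$(1-c_0)W^*(t)+4zb+Z_4(t)+(1-c_0+2\gamma)\,b(t-\tau). \tag{10}$$

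*Step 5: conclusion.* Substitute (4) and (7)–(10) into (3), and subtract $b(t-s)$ from both sides. The coefficient of $b(t-\tau)$ is
$$-1+(1-c_0)+c_0/2+6\gamma=0 .$$
The resulting bound depends on neither $s$ nor $\tau$. Taking the supremum over $s$ gives
$$c_0W^*(t)\le\sum_k\eta_kW^*(t-k)+C/\epsilon+2Z_1(t)+Z_2(t)+Z_3(t)+Z_4(t).$$
Take expectations and integrate over $[0,H]$. The integrals of $\mathbb EW^*$ are finite, because $W^*\le A$. Also $\int_0^H\mathbb EW^*(t-k)\,dt\le\int_0^H\mathbb EW^*(t)\,dt$ and $\sum_k\eta_k\le c_0/2$. Hence the average of $W^*$ is at most $C/\epsilon$. Since $W\le W^*$, the proof is complete. ∎

**Corollary 1.** *Let Assumption 1 hold and let $\rho\ge1/2$.*

*(a) If $n(1-\rho)^2\le B$, then under JSQ $\overline W$ is of exact order $1/(1-\rho)$. It is within a factor $C/c_B$ of the infimum over all admissible policies, including those with a central queue.*

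*(b) Along any sequence of systems, the mean waiting time under JSQ tends to zero if $n(1-\rho)\to\infty$. Otherwise it does not tend to zero under any admissible policy.*

*Proof.* Part (a) combines Propositions 1 and 3. For (b), JSQ has $\overline W/\lambda\le C/(n\epsilon)$. If $n\epsilon$ is bounded along a subsequence, then so is $n\epsilon^2$, and Proposition 1 gives $\overline W/\lambda\ge c_B/(n\epsilon)$ there. ∎

## 6 Some Extensions of the Results

### 6.1 Probability of Waiting

**Proposition 4.** *Under the conditions of Proposition 3, the steady-state probability that an arrival is delayed is at most $C/(n(1-\rho))$.*

*Proof.* Consider the delayed arrivals in $(t-1,t]$. By (12) in Appendix B, those that find $W<n/4$ number at most $CM(t)$ plus a tame variable. There are others only if $M(t)\ge n/4$, and then Lemma 3 bounds all of $A(t-1,t]$ in the same way. Since $M(t)\le W^*(t)+b$, the long-run rate of delayed arrivals is at most $C/\epsilon$. Divide by $\lambda$. ∎

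### 6.2 Dependence on the Service Law

The law of $S$ entered the upper bounds only through $\mathbb ES^2$, $\mathbb E|\log S|$, and lower bounds on $\mathbb P(S\ge1/2)$ and on $\mathbb P(S\ge d)$ in Case 1. The Paley–Zygmund inequality gives $\mathbb P(S\ge1/2)\ge1/(4\mathbb ES^2)$. If $d>1/2$, then $\mathbb E[S^2;S\ge d]\ge c_0/(2C_2)$, and Hölder's inequality bounds $\mathbb P(S\ge d)$ from below in terms of any higher moment.

So if $\mathbb ES^{2+\delta}<\infty$ for some $\delta>0$, the constants in Propositions 3 and 4 can be taken to depend only on $\delta$, $\mathbb ES^{2+\delta}$ and $\mathbb E|\log S|$.

## 7 Conclusions

JSQ obeys a Kingman-type bound whose constant does not grow with the number of servers. It is therefore optimal up to a constant factor from the Halfin–Whitt regime to classical heavy traffic. The proof handles general service laws by comparison with a loss system whose throughput is insensitive to the law.

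The logarithmic moment was used only to choose $\theta$ in Case 2, and we do not know whether it is needed. Two further questions are whether the constant can be an absolute multiple of $\mathbb ES^2$, and whether the bound extends to renewal arrivals.

## Appendix A: Proof of Lemma 4

The offered load is $\alpha=\lambda/(1-p)=\lambda+4/\epsilon$. We use Erlang's formula in the following form [21]. In steady state, the runs in progress are distributed as in the infinite-server system, conditioned on there being at most $n$ of them. Their number $X_n$ is thus Poisson$(\alpha)$ conditioned to be at most $n$. Given $X_n$, the runs are independent and length-biased, and each is observed at a uniform position.

**Rates.** Put $\pi=\mathbb P(X_n=n)$, $\kappa=\mathbb EX_n=\alpha(1-\pi)$ and $\iota=n-\kappa$. Jobs start at rate $\kappa$, so $a=\kappa-\lambda$. The rates of $L$ and $R$ are $\ell=\lambda\pi$ and $r=\kappa p$.

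From $\mathbb E[X_n(X_n-1)]=\alpha(\kappa-n\pi)$ we get $\operatorname{Var}X_n=\kappa-\alpha\pi\iota$. Hence
$$(4/\epsilon-a)(\epsilon n-a)=\alpha\pi\iota\le n .$$
This forces $a\ge\frac12\min(\epsilon n,4/\epsilon)\ge b_0$. We also obtain $\ell\le r\le\min(n,4/\epsilon)$ and $\ell\iota\le n$.

If $n\epsilon^2\ge8$, then $\alpha\le n(1-\epsilon/2)$, and Stirling's formula gives $\pi\le Cn^{-1/2}e^{-n\epsilon^2/8}$. In that case $\ell\iota\le\pi\epsilon n^2\le C/\epsilon^2$. So in all cases,
$$r+\ell(1+\iota)\le C\min(n,\epsilon^{-2})=2Cb_0/\epsilon. \tag{11}$$

**Time reversal.** Consider the accepted runs that meet a bounded time window. By Erlang's formula and the likelihood formula for point processes, their density with respect to the infinite-server system is proportional to
$$\mathbf 1\{\text{at most }n\text{ runs overlap at each time in the window}\}\;e^{\lambda|T|}.$$
Here $T$ is the set of times in the window at which exactly $n$ runs overlap. Given the runs, the lost arrivals are Poisson with rate $\lambda$ on $T$.

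This description does not involve the direction of time. The reversed process is therefore a stationary loss system with mirrored runs. A mirrored run begins with an unmarked job. After each job, independently of the past, it continues with a marked job with probability $p$. The restarts are the starts of the marked jobs.

The reversed system is regenerative, hence ergodic. By Lemma 2 and (11), it suffices to find couplings in this system with $\mathbb EZ\le C\iota$ for $L$ and $\mathbb EZ\le C$ for $R$.

**A comparison.** We use an ordering of the kind in [19]. Take two copies of the reversed system, with the same arrivals and a common i.i.d. list of runs. Each server has a *release time*, after which it takes runs from this list in order of acceptance.

The $k$th listed run starts at the first arrival, after the start of the $(k-1)$th, that is preceded by at least $k$ of the following times: the $n$ release times and the ends of the first $k-1$ listed runs. Suppose every server is released no later in copy 1 than in copy 2. By induction, every listed run then starts no later in copy 1.

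Before its release, an idle server in copy 2 accepts arrivals that find all released servers busy, and it takes their runs from a private i.i.d. list. This does not affect the listed runs. Since the servers are identical, copy 2 still has the law of the loss system.

**Lost arrivals.** Under the Palm law of $L$, all $n$ servers are busy with independent equilibrium runs. Start copy 1 in this state. Obtain a stationary copy 2 by emptying $n-X_n$ servers, where $X_n$ is drawn independently.

Release each server of copy 1 when its initial run ends, say at time $V_i$. Release it in copy 2 at the first time at or after $V_i$ at which it is idle. Then $L^0(0,x]\le L(0,x]+Z$, where $Z$ is the number of private runs.

Let $G$ be the length of a run. It has the law of $S+\mathbf 1\{\text{marked}\}G'$, with $G'$ an independent copy. This gives $\mathbb EG^2\le(\mathbb ES^2+2)(\mathbb EG)^2$. An emptied server starts at most $N_G(V_i)$ private runs, and $\mathbb EV_i=\mathbb EG^2/(2\mathbb EG)$. By (1), $\mathbb EZ\le C\iota$.

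**Restarts.** Apply the Mecke formula to the conditioned Poisson law above. It shows that, under the Palm law of $R$, one server is beginning a marked job. The other servers are independently in the steady state of the $(n-1)$-server system with load $\alpha$. Start copy 2 in this state.

Likelihood-ratio ordering gives a quantile coupling with $X_{n-1}\le X_n\le X_{n-1}+1$. We can therefore take a stationary copy 1 that differs from copy 2 only at that one server. In copy 1 this server is idle with probability at most $1-\pi=\kappa/\alpha\le2(1-p)$. Otherwise it holds an independent equilibrium run.

Let $V$ be the residual time of its current job, with $V=0$ if it is idle. Then $\mathbb EV\le\mathbb ES^2/2$. Let $\mathcal E$ be the event that it does not restart at time $V$, so that $\mathbb P(\mathcal E)\le3(1-p)$.

Release every server when its initial run ends, or at time $0$ if it is idle. The one exception is the distinguished server in copy 2, which we treat as follows.

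- Off $\mathcal E$, it works privately until its first restart at or after $V$. It then performs the same remainder of a run that copy 1 performs from time $V$, and is released at the end. This remainder is independent of $V$ and has the correct law.
- On $\mathcal E$, it is released at the first time at or after $V$ at which it is idle.

Every restart in copy 2 is now matched with one in copy 1 that occurs no later, apart from two groups at the distinguished server.

The first group consists of its restarts in $(0,V)$. After its initial job, this server's jobs form an i.i.d. sequence of items. So by (1) this group has mean size at most $\mathbb EV+\mathbb ES^2$.

The second group occurs only on $\mathcal E$, and consists of the remaining restarts of the run in progress at time $V$. Its conditional mean size is at most $1/(1-p)$.

Thus $R^0(0,x]\le R(0,x]+Z$ with $\mathbb EZ\le\frac32\mathbb ES^2+3$. ∎

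## Appendix B: Proof of Lemma 6

This lemma concerns only the JSQ system, and we use its own history. Put
$$I_k=(g-k-1,g-k],\qquad M_k=M(g-k),\qquad f_k=\mathbb P(S>\max(d,k)),\qquad\psi_k=\sum_{j\ge k}f_j .$$
Since $d\ge1/2$, we have $\sum_k\psi_k=\sum_j(j+1)f_j\le8\,\mathbb E[S^2;S>d]$.

Call a job *lasting* if it has $S>d$ and is in service at time $g$. Whether a job is lasting is known when it starts. A job that starts in $I_j$ is lasting with conditional probability at most $f_j$. Let $J_k$ be the number of lasting jobs started by time $g-k$. Lemmas 1(b) and 3 give tame variables $\zeta_1,\zeta_2$ such that, simultaneously for all $k$,
$$J_k\le2\sum_{j\ge k}f_jK(I_j)+\zeta_1\le Cn\psi_k+\zeta_2 .$$

Call a delayed arrival *light* if it finds $W<n/4$. It chooses uniformly among at least $3n/4$ servers. Let $A_k'$ be the number of light arrivals in $I_k$. We claim that
$$A_k'\le CM_k+\zeta^{(k)}\qquad\text{for some tame }\zeta^{(k)}. \tag{12}$$

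To see this, group the light arrivals of $I_k$ into stages. A stage begins at a light arrival, at which point we select the $\lceil n/2\rceil$ servers with the largest residual service times. It ends at the first completion on a selected server. The next light arrival begins a new stage.

Each finished stage contains at least $n/2$ completions, and $I_k$ contains at most $n+K(I_k)$ completions. So there are at most $C+\zeta/n$ stages, with $\zeta$ tame.

A light arrival joins a selected server with conditional probability at least $1/4$. Those that do so wait until the stage ends, so each stage contains at most $\min(M_k,n)$ of them. By Lemma 1(b), $A_k'/8$ is at most $(C+\zeta/n)\min(M_k,n)$ plus a tame variable. This proves (12).

Now fix $x\ge1$, and let $k_1$ be the first $k$ with $n\psi_k<x$. On the event $\{\zeta_2\le x\}$, we have $J_k\le Cn\psi_k$ for $k<k_1$, and $J_{k_1}\le Cx$. On this event we count the jobs in $Y_g$ in three groups.

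1. Those hit by time $g-k_1$ number at most $J_{k_1}\le Cx$.
2. For $k<k_1$, an arrival in $I_k$ that is not light can hit a job only if $M_k\ge n/4$. The lasting jobs hit in this way number at most $4J_kM_k/n\le C\psi_kM_k$.
3. For $k<k_1$, a light arrival in $I_k$ hits a lasting job with conditional probability at most $4J_k/(3n)\le C\psi_k$. By Lemma 1(b), these hits number at most $C\sum_k\psi_kA_k'+x$ in total, outside an event of probability $e^{-x}$.

Combining these bounds with (12) gives
$$\mathbb P\Big(Y_g>C\sum_k\psi_kM_k+Cx\Big)\le\mathbb P(\zeta_2>x)+e^{-x}+\mathbb P\Big(\sum_k\psi_k\zeta^{(k)}>x\Big)\le Ce^{-cx}.$$
The lemma follows with $\eta_k=C\psi_k$. ∎
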